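\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\arcoth}{arcoth}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title{Adhesion selects periodic voids in chevron folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spacing of voids, or saddle reefs, in a chevron fold is studied by minimising energy over all stacks of symmetric convex elastic layers. Voids may have any number, position and length, and periodicity is not assumed. The model of Dodwell and Hunt (2014) is first solved in closed form. Its convex solution is unique and, contrary to the reported numerical result, its energy is always least with a void at every layer. Weak adhesion between layers is then included. A calibration gives a sharp lower bound on the energy, and shows that for every $m$ there is an open set of parameters on which the unique global minimiser has exactly one void every $m$ layers. The optimal period varies as the cube root of the adhesion and the $-2/3$ power of the load, with a prefactor between $1.88$ and $2.09$ for all limb angles.

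\medskip\noindent\textbf{Keywords} chevron folds $\cdot$ saddle reefs $\cdot$ adhesion $\cdot$ periodic minimisers $\cdot$ calibration
\end{abstract}

\section{Introduction}

Layers of constant thickness cannot be nested indefinitely around a rounded hinge, because their curvature grows until it becomes singular (Boon et al.\ 2007). Chevron folds often avoid this by opening voids, which may later fill with minerals to form saddle reefs (Ramsay 1974, Price \& Cosgrove 1990). The distance between successive reefs is therefore of both mechanical and economic interest.

\smallskip
Dodwell et al.\ (2012a) analysed a single void beneath an elastic layer pressed into a corner. Dodwell et al.\ (2012b) passed to multilayers, and asked which number $m$ of layers per void has least energy. Dodwell \& Hunt (2014) derived a free boundary problem for $m$-periodic stacks and reported numerical minima with $m\neq1$, leaving uniqueness of the convex solution open. Both multilayer studies assume that the pattern is periodic. Adhesion has been considered for the related problem of a laminate in bending. Koskinen (2013) treats the onset of delamination, and Conti et al.\ (2021) obtain scaling upper bounds on the energy, partly matched by lower bounds. To our knowledge, a periodic pattern of voids has not been shown to minimise the energy of a fold among non-periodic competitors.

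\smallskip
Results of that kind are known for certain models of phase mixtures (Giuliani \& M\"uller 2012, Daneri \& Runa 2019, Reggiani 2026), recently also by calibration (arXiv:2612.39434). A calibration adds to the energy density an exact derivative, chosen so that the candidate becomes optimal point by point. Alberti et al.\ (2003) developed the method for free discontinuity problems. We construct one for a folded stack, using the device, familiar from Kruzhkov (1970), of differentiating the absolute distance from a reference state.

\subsection{Evidence from paper stacks}

Dodwell \& Hunt (2014) describe two compressed stacks of paper. In the lightly loaded one a void appears about every 125 sheets, and in the heavily loaded one at every sheet. A theory should explain what holds many sheets together. It should also explain why the spacing is regular. Curvature is greatest on the axis of the fold, so one might expect short extra voids there, between the long ones.

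\subsection{Outline of the paper}

Section~\ref{sec:method} sets up the energy of a general stack, finds the periodic solutions and the scaling law \eqref{law} for their optimal period $m^*$, and builds the calibration. Section~\ref{sec:app} draws the consequences. Without adhesion, $m=1$ is always optimal (Theorem~\ref{t1}). With weak adhesion, no stack has less energy than the periodic one of period $m^*$ (Theorem~\ref{t2}). The minimiser remains exactly periodic when $m^*$ is close to an integer. For long periods and very weak adhesion this holds unless $m^*$ is close to a half-integer (Theorem~\ref{t3}).

\section{Method}\label{sec:method}

\subsection{The model}

Consider identical layers of thickness $h$ and bending stiffness $EI$, under an overburden pressure $q$ and an axial load $P$ per layer. All quantities are per unit width. As in Dodwell \& Hunt (2014), the layers slide without friction, and each has straight limbs at a fixed angle $\varphi\in(0,\pi/2)$, joined by a symmetric convex hinge. We work on half the fold, and set
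\[
\beta=\frac{EI}{h},\qquad \sigma=q+\frac Ph>0,\qquad g(\theta)=\sec\varphi\cos\theta-1,\qquad g_0=g(0).
\]

Each hinge is parametrised by its tangent angle $\theta\in[0,\varphi]$. With $\mathbf t=(\cos\theta,\sin\theta)$ and $\mathbf n=(-\sin\theta,\cos\theta)$, the centreline $\mathbf r_i=(X_i,Y_i)$ of layer $i$ satisfies $\mathbf r_i'=R_i\mathbf t$ and $X_i(0)=0$. The radius of curvature $R_i>h/2$ is any integrable function. To represent $N$ layers inside a larger fold, we take layer $i+N$ to be layer $i$ raised by $Nh\sec\varphi$. The number $N$ is arbitrary.

One convex graph lies above another exactly when its tangent lines of each slope do. Non-interpenetration, and contact of the limbs, therefore read
\begin{equation}\label{gap}
d_i(\theta):=(\mathbf r_{i+1}-\mathbf r_i)\cdot\mathbf n-h\ge0,\qquad d_i(\varphi)=0 .
\end{equation}
A \emph{stack} is any configuration with these properties. Interface $i$ is \emph{open} where $d_i>0$. Since $\sum_{i=1}^Nd_i=Nhg$, some interface is open at every $\theta<\varphi$.

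At each $\theta\in(0,\varphi)$ the open interfaces divide the stack into \emph{packages}, and this division may change with $\theta$ in any way. The derivative $d_i'=-(\mathbf r_{i+1}-\mathbf r_i)\cdot\mathbf t$ is continuous, so it vanishes at interior zeros of $d_i$. Within a package, therefore, $\mathbf r_{i+1}=\mathbf r_i+h\mathbf n$, and
\begin{equation}\label{contact}
X_{i+1}=X_i-h\sin\theta,\qquad R_{i+1}=R_i-h\quad\text{for almost every such }\theta .
\end{equation}

\subsubsection{Bending energy}

Layer $i$ stores the energy
\[
\frac\beta2\int_0^\varphi\log\frac{R_i+h/2}{R_i-h/2}\,d\theta .
\]
This is the Euler--Bernoulli energy up to a relative correction $O(h^2/R_i^2)$. Over a package it telescopes to the logarithmic energy used by Dodwell \& Hunt (2014).

\subsubsection{Work of the pressure and the axial load}

Cut the stack by a vertical line through the limbs, at distance $X$ from the axis. Then $N$ layers and their voids occupy an area $NhX\sec\varphi$, and each layer occupies $h$ times the length of its centreline. The void area is thus $h\sum_i\Delta_i$, where $\Delta_i=\int_0^\varphi gR_i\,d\theta$. The axial load contributes $P\sum_i\Delta_i$, as in Dodwell \& Hunt (2014). Together the two terms give $\sigma h\sum_i\Delta_i$.

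\subsubsection{Work of adhesion}

The one new ingredient is a work of adhesion $\gamma\ge0$, which resists separation but not sliding. Each exposed face costs $\gamma/2$ per unit length. The exposed length at interface $i$ is
\[
\int_{\{d_i>0\}}(R_i+R_{i+1})\,d\theta+(\mathbf r_{i+1}-\mathbf r_i)\cdot\mathbf t\,\big|_{\theta=\varphi}.
\]
The last term is the straight length between the ends of the two hinges, and is non-negative by \eqref{gap}. These terms sum to the constant $Nh\tan\varphi$, which we drop.

\subsection{Total potential energy and periodic solutions}

Let $T$ be the thickness of a package and $\rho>T/2$ the radius of its midline. From now on $\sum$ without an index runs over the packages present at angle $\theta$, so that $\sum T=Nh$. By \eqref{contact}, the total energy is
\begin{equation}\label{V}
V=\int_0^\varphi\sum T\,W(\rho,T)\,d\theta,\qquad
W(\rho,T)=\frac\beta T\arcoth\frac{2\rho}T+\Big(\sigma g+\frac\gamma T\Big)\rho .
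\end{equation}
For a reference thickness $H>0$, define
\begin{gather*}
\chi=\frac{\sigma H^2g}{2\beta},\qquad \delta=\chi(0),\qquad \Gamma=\frac{\gamma H}{2\beta},\qquad s=\sinh\xi=\sqrt{\chi+\Gamma},\\
e=\frac{\xi}{s^2},\qquad f=\coth\xi-e,\qquad \alpha=\chi\coth\xi-\xi=\chi f-\Gamma e,
\end{gather*}
and
\begin{equation}\label{profile}
\rho_H=\frac H2\coth\xi,\qquad
\mathcal E(H)=\int_0^\varphi W(\rho_H,H)\,d\theta=\frac\beta H\int_0^\varphi(\xi+\sinh\xi\cosh\xi)\,d\theta .
\end{equation}
We describe a general package by the variables $x$ and $w$ given by
\[
x=T/H,\qquad 2\rho/H=ew+fx,
\]
so that $(\rho_H,H)$ corresponds to $x=w=1$.

The bending term in $W$ equals $\beta/2L$, where $L=\int_0^1(\rho+T/2)^t(\rho-T/2)^{1-t}dt$ is the logarithmic mean of the two face radii. As $L$ is concave and homogeneous of degree one, it lies below its tangent plane at $(\rho_H,H)$. This says $L\le Hw/2\xi$. Hence $w>0$ and
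\[
G:=\frac1x\arcoth\Big(f+\frac{ew}x\Big)-\frac\xi w\ge0 .
\]
Now $HW/\beta=G+\xi/w+(\chi+\Gamma/x)(ew+fx)$. Using $\xi=e(\chi+\Gamma)$, we obtain the identity
\begin{equation}\label{id}
\frac H\beta\big[W(\rho,T)-W(\rho_H,H)\big]=\alpha(x-1)+e\chi\frac{(w-1)^2}w+e\Gamma J+G,
\end{equation}
where
\begin{equation}\label{J}
J=\frac1w+\frac wx+x-3=j(x)+\frac{(w-\sqrt x)^2}{wx},\qquad
j(x)=x+\frac2{\sqrt x}-3\ge\frac{3(x-1)^2}{4\max(x,1)} .
\end{equation}
The last bound follows from $j''\ge3/2$ when $x\le1$, and from $xj/(x-1)^2=1-(1+\sqrt x)^{-2}$ when $x>1$.

Taking $x=1$ in \eqref{id} shows that $\rho_H$ is the unique best profile for a package of thickness $H$. If $H=mh$ and $m$ divides $N$, copies of this package raised by multiples of $H\sec\varphi$ have gaps $Hg\ge0$. They form a stack of energy $Nh\,\mathcal E(H)$, which we call \emph{the $m$-periodic stack}. Uniqueness is always meant up to vertical translation and renumbering.

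We record some properties for later use. We have
\[
e=\frac1s\int_0^1\frac{dt}{\sqrt{1+s^2t^2}},\qquad f=s\int_0^1\frac{2t^2\,dt}{\sqrt{1+s^2t^2}} .
\]
Thus $f$ and $s^2e$ increase with $s$, while $e$ and $f/s$ decrease, and
\begin{equation}\label{ef}
1-\frac{s^2}6\le se\le1,\qquad \frac23s(1-0.3s^2)\le f\le\frac23s,\qquad \frac fe\le\frac23s^2 .
\end{equation}
With $\vartheta=\Gamma/s^2$, direct differentiation gives
\begin{equation}\label{der}
\Gamma\,\partial_\Gamma\alpha=-\frac{(1-\vartheta/2)\Gamma}{s\cosh\xi}\in[-\Gamma e,0],\qquad
\chi\,\partial_\chi\alpha=\chi\tanh\xi+\frac{(1-\vartheta)\Gamma}{2s\cosh\xi}.
\end{equation}

\subsection{Scaling of the optimal period}\label{sec:scaling}

At fixed $H$, the integral of $\alpha$ falls strictly from a positive value to $-\infty$ as $\gamma$ increases from zero. There is therefore a unique value $\gamma=\gamma_H$, smooth in $H$, for which
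\begin{equation}\label{balance}
\int_0^\varphi\alpha\,d\theta=0 .
\end{equation}
For this adhesion, integrating \eqref{id} shows that $H$ is the unique minimiser of $\mathcal E$. In particular $H\mapsto\gamma_H$ is injective.

Assume now that $\gamma=\gamma_H$ and $\delta\le1/10$. Put
\[
\lambda=\frac{\Gamma}{\delta^2},\quad \eta=\lambda\delta,\quad b=\sin^2\frac\varphi2<\frac12,\quad y=\frac{\sin(\theta/2)}{\sqrt b},\quad u=1-y^2,\quad \omega=\frac1{\sqrt{1-by^2}} .
\]
Then $\chi=\delta u$, $s^2=\delta(u+\eta)$ and $d\theta=2\sqrt b\,\omega\,dy$. The function $\alpha=\chi f-\Gamma e$ decreases in $\theta$. Inserting a decreasing weight in \eqref{balance} thus makes the integral non-negative, and an increasing weight makes it non-positive. The weights $1/\omega$ and $(1-y^2/2)^{-1/2}/\omega$ give
\begin{equation}\label{weights}
\int_0^1\alpha\,dy\ge0,\qquad \int_0^1\frac{\alpha\,du}{\sqrt{1-u^2}}\le0 .
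\end{equation}

If $\lambda$ were $0.3$, then $\eta\le0.03$, and \eqref{ef} would give
\[
\delta^{-3/2}\int_0^1\alpha\,dy\le\frac23\Big(\frac{3\pi}{16}+\frac{\pi\eta}8\Big)-0.3\Big(1-\frac{0.103}6\Big)\arccot\sqrt\eta<0.401-0.411<0 .
\]
Since $\alpha$ decreases with $\Gamma$, we conclude that $\lambda<0.3$ and $\eta<0.03$.

For a lower bound, let $I_0=\int_0^1u^{-1/2}(1-u^2)^{-1/2}du=\frac12B(\frac14,\frac12)=2.622\ldots$ Replacing $u^{-1/2}$ by $u^{3/2}$ gives $I_0/3$. Replacing it by $(u+\eta)^{-1/2}$ lowers the integral by at least
\[
\int_0^1\big[u^{-1/2}-(u+\eta)^{-1/2}\big]du\ge2\sqrt\eta-\eta\ge4\eta I_0 .
\]
Since $f\ge\frac23\sqrt\chi\,(1-0.3\delta)$ and $e\le1/s$, the second part of \eqref{weights} yields $\lambda(1-4\eta)\ge\frac29(1-0.3\delta)$. Hence $\lambda>0.215$, so that $0.3\delta\le1.4\eta$, and finally
\begin{equation}\label{lambda}
\tfrac29(1+2.6\eta)\le\lambda\le0.3 .
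\end{equation}

By definition $\gamma_H=\lambda\delta^{3/2}\sqrt{2\beta\sigma g_0}$. This tends to zero with $H$, and by \eqref{lambda} it exceeds $\frac1{100}\sqrt{\beta\sigma g_0}$ at $\delta=1/10$. So whenever
\begin{equation}\label{weak}
0<\gamma\le\tfrac1{100}\sqrt{\beta\sigma g_0},
\end{equation}
we have $\gamma=\gamma_{H^*}$ for a unique $H^*$, and its $\delta$ is at most $1/10$. Solving $\Gamma=\lambda\delta^2$ for $m^*=H^*/h$ gives
\begin{equation}\label{law}
m^*=C\left[\frac{\gamma\,EI}{h^2(qh+P)^2(\sec\varphi-1)^2}\right]^{1/3},\qquad 1.88\le C=(2/\lambda)^{1/3}\le2.09 .
\end{equation}

\subsection{Comparison with non-periodic stacks}

The only term in \eqref{id} that can be negative is $\alpha(x-1)$. It favours thin packages near the axis, where $\alpha>0$, and thick ones near the limbs. The periodic stack is thus not optimal angle by angle, and we must use the fact that each layer is a continuous curve. This requires two estimates. Define
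\[
A(\theta)=\int_0^\theta\alpha,\qquad M=A\cot\theta .
\]

\begin{lemma}\label{l1}
If $\gamma=\gamma_H$ and $\delta\le1/10$, then on $(0,\varphi)$
\begin{gather*}
\text{\rm(i) } M>0,\ M\ge\alpha;\qquad \text{\rm(ii) } 2M\le0.55\chi;\qquad \text{\rm(iii) } M^2\le0.9\,\Gamma\chi;\\
\text{\rm(iv) } 2M-\alpha\ge2.2\,eM^2/\chi;\qquad \text{\rm(v) } \chi f^2\le2\delta\,\Gamma e^2,\ \ \chi f\le3\Gamma e .
\end{gather*}
\end{lemma}

\begin{proof}
Part (v) follows from $f/e\le\frac23\delta(1+\eta)$ and \eqref{lambda}. As $\alpha$ decreases and has mean zero, $A>0$. Where $\alpha>0$, the function $\alpha/\cos\theta=(f-\Gamma e/\chi)(\chi/\cos\theta)$ is a product of positive decreasing functions. Hence $A\ge\alpha\tan\theta$ there, which proves (i).

By \eqref{ef} and then \eqref{lambda},
\begin{equation}\label{al}
\frac{s\alpha}{\delta^2}\le\frac23u^2-\lambda+\frac{\eta(5u+\eta)}6\le\frac23u^2-\frac29+\eta\Big(\frac{5u}6-0.57\Big).
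\end{equation}
Since $e\le1/s$, part (iv) will follow if
\[
Q(M):=\delta^{-2}\big[s(2M-\alpha)-2.2M^2/\chi\big]\ge0 .
\]
As $Q$ is concave, it suffices to check this at $\max(\alpha,0)$ and at an upper bound for $M$. If $\alpha\le0$ then $Q(0)\ge0$. If $\alpha>0$ then $Q(\alpha)\ge0$, because \eqref{al} is at most $\frac49u(u+\eta)$, so that $\alpha\le\frac49s\chi$. We find upper bounds for $M$ in two regions.

\emph{Near the axis, $u\ge1/3$.} Here $\frac23u^2-\frac29\le\frac49(2u-1)$. So \eqref{al} gives
\[
\alpha\le\frac49\,\frac{\delta^2(2u-1+\eta)}s=\frac49\,\delta\,\frac{d(ys)}{dy}.
\]
The function $\tilde A(y)=\int_0^y\alpha\,dy$ is concave, and non-negative by \eqref{weights}. Integration by parts gives $A\le2\sqrt b\,\omega\tilde A$. Since $\sin\theta=2\sqrt b\,y/\omega$ and $\omega^2\cos\theta\le1$,
\[
M\le\tilde A/y\le\tfrac49\delta s .
\]
Therefore $2M/\chi\le\frac83\sqrt{\delta(1/3+\eta)}<0.51$, and $M^2/\Gamma\chi\le\frac89(1+3\eta)/(1+2.6\eta)<0.9$. Also, by \eqref{al},
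\[
Q(\tfrac49\delta s)\ge\frac49+\eta\Big(\frac89+0.57-\frac{5u}6\Big)-2.2\cdot\frac{16}{81}\Big(1+\frac\eta u\Big)\ge0.009-0.13\eta>0 .
\]

\emph{Near the limbs, $u\le1/3$.} Here
\[
A=-\int_\theta^\varphi\alpha\le2\sqrt b\,\omega(1)\,\Gamma\int_y^1\frac{dy}s\le2\sqrt b\,\omega(1)\,\frac{\eta(s-\sqrt\Gamma)}{y}.
\]
The inequality $\omega(y)\omega(1)\cos\theta\le1$ is equivalent to $1-3y^2+by^2(4y^2-1)\le0$, which holds for $y^2\ge2/3$. Hence
\[
M\le\frac{\eta(s-\sqrt\Gamma)}{1-u}\le\frac{\eta\sqrt\chi}{1-u}=:\bar M .
\]
This gives $M^2/\Gamma\chi\le\frac94\lambda<0.9$. Using $\sqrt{1+u/\eta}\ge1+3u$, it also gives
\[
\frac{2M}\chi\le\frac{2\sqrt\lambda}{(1-u)(1+\sqrt{1+u/\eta})}\le\sqrt\lambda<0.55 .
\]
Finally, the first bound in \eqref{al} yields
\[
Q(\bar M)\ge\frac{\lambda(1-u^2-2.2\lambda)}{(1-u)^2}-\frac23u^2-0.01\ge0.068(1+2u)-\frac29u-0.01>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{l2}
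Let $a>0$, $\mu,\varepsilon\ge0$ and $r=\mu^2/a$. Suppose that
\begin{equation}\label{hyp}
2\mu\le\tfrac59a,\qquad r\le0.92,\qquad \varepsilon^2\le0.21r,\qquad S\ge2.16r .
\end{equation}
Then for all $w,x>0$ and $|p|\le1$,
\[
F:=a\frac{(w-1)^2}w+J+Sxp^2-2p\big[\mu(w-1)+\varepsilon(x-1)\big]\ge0 .
\]
\end{lemma}

\begin{proof}
Put $v=\sqrt w$ and $Z=\sqrt{1-2\varepsilon p+Sp^2}-(1-\varepsilon p)$. Then $Z\ge0$ because $S\ge\varepsilon^2$. Minimising over $x$ gives
\[
F\ge\frac{a(v^2-1)^2}{v^2}-2\mu p(v^2-1)+\frac{(v-1)^2(2v+1)}{v^2}-2\varepsilon p(v-1)+2vZ .
\]
We may assume $p(v-1)>0$. If $v\ge3/2$, the first term dominates the second because $2\mu\le\frac59a$, and the third dominates the fourth because $\varepsilon<0.44<\frac49$.

If $v<3/2$, completing both squares gives $F\ge v(2Z-zp^2)$, where $z=vr+\varepsilon^2v/(2v+1)$. On squaring, we see that $2Z\ge zp^2$ provided
\[
S\ge\varepsilon^2+z(1-\varepsilon p)+\tfrac14z^2p^2 .
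\]
For $p<0$ we have $v<1$ and $z\le1.07r$, so the right side is at most $2.02r$. For $p>0$ we have $z\le1.58r$. The right side is convex in $p$, and comparing $p=0$ with $p=1$ bounds it by $z+\max(\varepsilon^2,z^2/4)\le2.155r$.
\end{proof}

\subsubsection{The calibration}

Fix $H$ with $\delta\le1/10$, and write $\alpha_0,A_0,M_0$ for the functions belonging to $\gamma_H$. We allow the actual adhesion to be
\[
\gamma=\gamma_H\exp\tau,\qquad|\tau|\le1/500,
\]
and all other symbols refer to this $\gamma$. Let $c=1+\tau/3$. For any stack, define
\[
\zeta_i=\frac1{\sin\theta}\Big(X_i-\int_0^\theta\rho_H\cos\theta\,d\theta\Big),\qquad
\Phi(\theta)=\frac{4\beta c}{H^2}A_0(\theta)\sum_{i=1}^N\int_{-h/2}^{h/2}|\zeta_i+z|\,dz .
\]
The function $\Phi$ is locally absolutely continuous on $(0,\varphi]$. It vanishes at $\varphi$ by \eqref{balance}. It tends to zero as $\theta\to0$, since $A_0=O(\theta)$ and $\zeta_i=o(1/\theta)$. Hence $\int_0^\varphi\Phi'\,d\theta=0$, the lower limit being approached from above.

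By \eqref{contact}, the $\zeta_i$ in a package are spaced by $h$ about their mean $\zeta$, and they share the derivative $\zeta_i'=(\rho-\rho_H-\zeta)\cot\theta$. Let $p$ be $2\zeta/T$ truncated to $[-1,1]$, so that $p\zeta\ge Tp^2/2$. The integrals belonging to the package add up to
\[
\int_{-T/2}^{T/2}|\zeta+z|\,dz=T\Big[p\zeta+\frac T4(1-p^2)\Big],
\]
whose derivative in $\zeta$ is $Tp$. Since $M_0\ge\alpha_0$, for almost every $\theta$ we get
\begin{align*}
\frac H\beta\Phi'&=\frac{4c}H\sum T\Big[\alpha_0\frac T4(1-p^2)-(M_0-\alpha_0)p\zeta+M_0p(\rho-\rho_H)\Big]\\
&\le c\sum T\Big[\alpha_0x-(2M_0-\alpha_0)xp^2+2M_0p\big(e(w-1)+f(x-1)\big)\Big].
\end{align*}
After integration $\alpha_0x$ may be replaced by $\alpha_0(x-1)$, because $\sum T$ is constant and $\alpha_0$ has mean zero. Subtracting $\Phi'$ from the energy density and using \eqref{id} gives
\begin{equation}\label{master}
V-Nh\,\mathcal E(H)\ge\frac\gamma2\int_0^\varphi e\sum T\Big[F+\frac G{\Gamma e}+D(x-1)\Big]d\theta .
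\end{equation}
Here $F$ is as in Lemma~\ref{l2}, and
\[
a=\frac\chi\Gamma,\quad \mu=\frac{cM_0}\Gamma,\quad \varepsilon=\frac{cM_0f}{\Gamma e},\quad S=\frac{c(2M_0-\alpha_0)}{\Gamma e},\quad D=\frac{\alpha-c\alpha_0}{\Gamma e}.
\]

Each of $\Gamma,e,f$ is within a factor $\exp|\tau|$ of its value at $\tau=0$. By Lemma~\ref{l1}, even after $\mu,\varepsilon,S$ are divided by $0.995$ we have
\[
2\mu/a\le0.554,\qquad r\le0.913,\qquad \varepsilon^2/r\le2.02\,\delta,\qquad S/r\ge2.18 .
\]
Lemma~\ref{l2} applies to these enlarged values. For the original ones this means
\begin{equation}\label{margin}
F\ge J/200 .
\end{equation}

\section{Application}\label{sec:app}

\subsection{Minimum energy without adhesion}

For $\gamma=0$ and periodic stacks, \eqref{V} is the model of Dodwell \& Hunt (2014). Indeed, with $k=\tan\varphi$ and $R$ the reciprocal of their reference curvature, the functional in Section~2.2 of their arXiv text, divided by $Nh$, is
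\[
\int_0^\varphi\Big[\frac\beta{2H}\log\frac R{R-H}+\sigma gR\Big]d\theta-\frac q2\big[kH+(h-H)\varphi\big]+\frac P{2h}(h-H)(k-\varphi).
\]
Substitute $R=\rho+H/2$ and use $\int_0^\varphi g\,d\theta=k-\varphi$. The result is $\int_0^\varphi W(\rho,H)\,d\theta$ plus a constant independent of $H$. With dots denoting arc-length derivatives, their free boundary problem is
\begin{equation}\label{EL}
\ddot\theta+\frac{2\sigma\sec\varphi}\beta\,\frac{(1-H\dot\theta)^2}{2-H\dot\theta}\sin\theta=0,\qquad \theta(0)=0,\quad\theta(\ell)=\varphi,\quad\dot\theta(\ell)=0 .
\end{equation}

\begin{theorem}\label{t1}
Let $\gamma=0$. For every $H>0$, problem \eqref{EL} has exactly one solution with $0\le\dot\theta<1/H$, given by $1/\dot\theta=\rho_H+H/2$. The energy $\mathcal E(H)$ is strictly increasing, and the $1$-periodic stack is the unique minimiser among all stacks.
\end{theorem}

\begin{proof}
Problem \eqref{EL} has the first integral $\dot\theta^2/(1-H\dot\theta)=2\sigma g/\beta$. Its only root in the given range is $\dot\theta=1/(\rho_H+H/2)$. The solution cannot rest at $\theta=\varphi$, since $\ddot\theta\ne0$ there. It is therefore determined, with $\ell=\int_0^\varphi(\rho_H+H/2)\,d\theta<\infty$. Differentiating the first integral confirms that this function solves \eqref{EL}.

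Since $\alpha=\chi f>0$ on $[0,\varphi)$, the right side of \eqref{id} is positive for $x\ge1$ unless $x=w=1$. So $\mathcal E$ is strictly increasing. With $H=h$ every package has $x\ge1$, which gives the last claim.
\end{proof}

The minima at $m\ne1$ reported by Dodwell \& Hunt (2014) therefore do not follow from their functional as printed. The reason is that, without adhesion, the energy is a sum of single-layer terms, and copies of the best single layer always fit together.

\subsection{Minimum energy with adhesion}

\begin{theorem}\label{t2}
Suppose that \eqref{weak} holds, or more generally that $\gamma=\gamma_{H^*}$ with $\sigma g_0H^{*2}/2\beta\le1/10$. Then for every $N$, every stack satisfies
\[
V\ge Nh\,\mathcal E(H^*)+\frac\gamma{400}\int_0^\varphi e\sum T\,j\Big(\frac T{H^*}\Big)d\theta .
\]
Moreover $V=Nh\,\mathcal E(H^*)$ if and only if $m^*=H^*/h$ is an integer dividing $N$ and the stack is the $m^*$-periodic one.
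\end{theorem}

\begin{proof}
Take $H=H^*$ and $\tau=0$, so that $D=0$. The inequality follows from \eqref{master}, \eqref{margin} and \eqref{J}.

If $V=Nh\,\mathcal E(H^*)$, then $x=w=1$ in every package for almost every $\theta$. Hence $m^*$ is an integer dividing $N$, and for almost every $\theta$ the open interfaces form one residue class modulo $m^*$. For each class, consider the set of $\theta\in(0,\varphi)$ at which one of its interfaces is open. These sets are open and cover $(0,\varphi)$. Their pairwise intersections are open and null, hence empty. By connectedness only one class occurs. The packages are thus the same at all angles and have profile $\rho_{H^*}$, and \eqref{gap} fixes their vertical spacing. The converse is \eqref{profile}.
\end{proof}

In general $m^*$ is not an integer. The minimiser then locks onto a neighbouring whole number.

\begin{theorem}\label{t3}
Let $m$ divide $N$, and put $H=mh$ and $\delta=\sigma g_0H^2/2\beta$. The $m$-periodic stack is the unique minimiser among all stacks in each of the following cases.
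\begin{enumerate}
\item[\rm(a)] $\delta\le1/10$ and $|\log(\gamma/\gamma_H)|\le1/(600(m+1))$.
\item[\rm(b)] $|m^*-m|\le\frac12-\nu$, $m\ge m_0(\nu)$ and $\delta\le\delta_0(\nu)$. Here $\nu\in(0,\frac12)$ is arbitrary, and $m_0$ and $\delta_0>0$ depend on $\nu$ alone.
\end{enumerate}
\end{theorem}

\begin{proof}
The possible values of $x$ are multiples of $1/m$. At $x=1$ the bracket in \eqref{master} is at least $J/200$. It suffices to show that the bracket is positive when $|x-1|\ge1/m$, since the equality argument of Theorem~\ref{t2} then applies.

(a) By \eqref{der}, $|\alpha-\alpha_0|\le1.01|\tau|\Gamma e$. By Lemma~\ref{l1}(v), $|\alpha_0|\le2.02\,\Gamma e$. Hence $|D|\le2|\tau|$. On the other hand, \eqref{margin} and \eqref{J} give
\[
F\ge\frac{3|x-1|}{800(m+1)}>2|\tau||x-1| .
\]

(b) We write $o(1)$ for quantities that tend to zero as $m\to\infty$ and $\delta\to0$, uniformly in everything else. In \eqref{der}, $\tanh\xi=(\frac32+o(1))f$ and $1/(s\cosh\xi)=(1+o(1))e$. At $\gamma=\gamma_H$ we have $\int\chi f\,d\theta=\int\Gamma e\,d\theta$. Also $\int\vartheta e\,d\theta=o(1)\int e\,d\theta$, because $\int_0^1\eta(u+\eta)^{-3/2}dy\le2\sqrt\eta$. Differentiating \eqref{balance} therefore gives
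\[
\frac{d\log\gamma_H}{d\log H}=-\frac{\int(2\chi\,\partial_\chi\alpha+\Gamma\,\partial_\Gamma\alpha)\,d\theta}{\int\Gamma\,\partial_\Gamma\alpha\,d\theta}=3+o(1).
\]
Consequently $\frac23m|\tau|\le1-2\nu+o(1)$, and \eqref{master} applies. Put $\kappa=\chi f/\Gamma e\le4$ and $K=1+\frac12\kappa-\frac34\vartheta\in[\frac14,3]$. By \eqref{der},
\[
D=-\tau\Big[1-\frac\vartheta2+\frac{\kappa-1}3+o(1)\Big]=-\frac23\tau\,[K+o(1)] .
\]
So $|D|\le(1-\nu)K/m$ for large $m$ and small $\delta$.

Suppose the bracket is non-positive at some $x$ with $|x-1|\ge1/m$. Then $J\le600|x-1|/m$ by \eqref{margin}. By \eqref{J}, both $\hat x=x-1$ and $\hat w=w-1$ are $O(1/m)$, so
\[
J=(1+o(1))(\hat w^2-\hat w\hat x+\hat x^2).
\]
Since $\mu^2=ra$, $\varepsilon^2\le3\delta r$ and $S\ge2.16r$, the terms of $F$ containing $p$ are at least
\[
-\frac{(\mu\hat w+\varepsilon\hat x)^2}{Sx}\ge-\frac a2\hat w^2-o(1)\hat x^2 .
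\]
With $t=w/x$, the function $xG/\xi^3$ is analytic near $(\xi,t)=(0,1)$, has a double zero along $t=1$, and equals $(t-1)^2/3t^3$ at $\xi=0$. As $\chi f\le\frac23s^3$, it follows that $G/\Gamma e\ge(\frac12-o(1))\kappa(\hat w-\hat x)^2$. Adding these bounds and minimising over $\hat w$ gives
\[
F+\frac G{\Gamma e}\ge\Big[1+\frac\kappa2-\frac{(1+\kappa)^2}{4+2a+2\kappa}-o(1)\Big]\hat x^2 .
\]
Because $\vartheta=1/(1+a)$, the fraction is at most $\vartheta/2+3\kappa/a$, and $\kappa/a=f/e=o(1)$. Hence
\[
F+\frac G{\Gamma e}\ge(K-o(1))\frac{|\hat x|}m>|D\hat x|,
\]
which is a contradiction.
\end{proof}

For any prescribed $m$, case (a) contains an open set of parameters, so every period occurs as a global minimiser.

\subsection{Comparison with experiment}

We use the values tabulated by Dodwell \& Hunt (2014), dividing the recorded load by the end area to get $P/h$ and by the side area to get $q$. In both experiments $h=0.08$\,mm and $\beta=2.67$\,N.

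The first has $\sigma=0.151$\,MPa and $\tan\varphi=0.25$. The observed $m=125$ gives $\delta=0.087$, within the range of Theorem~\ref{t2}. By \eqref{law} it requires $\gamma\approx0.9$--$1.2$\,J\,m$^{-2}$. The second has $\sigma=4.34$\,MPa and $\tan\varphi=1$. With the same $\gamma$, \eqref{law} gives $m^*\approx2.1$--$2.6$, against an observed value of $1$.

The law thus predicts a roughly fiftyfold fall in the period, where a 125-fold fall is seen. This is only an order-of-magnitude check. The pressures are estimates, and $\gamma$ is a fitted effective value that has not been measured.

\section{Conclusions}

Bending, pressure and axial load alone place a void at every layer of a convex chevron fold. Weak adhesion changes this, and selects a period that obeys \eqref{law}. In the ranges of Theorem~\ref{t3} the periodic pattern has less energy than every other arrangement, including unevenly spaced, staggered and short voids. Its shape is given in closed form by \eqref{profile}.

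\smallskip
Some restrictions remain. Symmetry and convexity of the layers are assumed, which excludes the buckled hinges found by Dodwell et al.\ (2012b). Strong adhesion is not covered. For small $m$ the intervals of exact periodicity proved here are narrow, and for large $m$ the immediate neighbourhood of each change of period is unresolved, although the bound of Theorem~\ref{t2} holds in both cases. Friction may also hold layers together, and its treatment would require the history of the fold as well as its energy.

\end{document}
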